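\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\DC}{\mathrm{DC}}

\begin{document}

\title[Sharp asymptotics along the edges of polytopes]{Sharp Asymptotics and Elliptic Islands for Poincar\'e Maps along the Edges of Polytopes}
\author{Claude}
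\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishah, Duarte and Peixe proved that the rescaled Poincar\'e maps of an analytic flow along the edges of a polytope converge, on compact sets, to a piecewise linear map. We find the optimal rate of convergence and the optimal width of the boundary layer that must be left out, for all orders of tangency and under finite smoothness. For analytic flows with first order tangencies we obtain a complete asymptotic expansion. We then show that, for conservative flows, the approximation holds for all time on every two-dimensional elliptic domain with Diophantine rotation number. On every sufficiently high level of the first integrals, such a domain persists as an island almost filled with invariant circles. No twist condition is assumed. The result applies to one of their Hamiltonian replicator systems.
\end{abstract}

\maketitle
\tableofcontents

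\section{Introduction}

Consider a flow on a simple polytope for which every face is invariant. The vertices are equilibria, and together with the edges that carry no further equilibrium they form a heteroclinic network. Alishah, Duarte and Peixe~\cite{ADP} showed that near this network the flow is described, after a rescaling, by a piecewise linear model. Our aim is to determine how accurate the model is, where it is valid, and for how many returns. The motivating examples are the replicator equations of Evolutionary Game Theory.

At hyperbolic saddles, the approximation of return maps by affine maps in logarithmic coordinates is classical~\cite[Chapter 17]{HS}, \cite{KM}, and finer expansions of a single passage are given in~\cite{Deng,BN}. The theorem of~\cite{ADP} also allows resonances and zero eigenvalues, and it controls all derivatives. It underlies later work on Hamiltonian polymatrix replicators~\cite{ADP2} and on the stability of cycles~\cite{PR}. More recently, Biggar and Papadimitriou~\cite{BP} compared replicator orbits with piecewise linear best-response orbits in order to characterize the stable cycles of a game. To our knowledge, neither optimal error bounds in the generality of~\cite{ADP} nor the persistence of the elliptic domains of the model has been established.

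We now describe the results. A path $\xi$ in the network has a Poincar\'e map $P_\xi$ and a linear \emph{skeleton flow map} $\pi_\xi$, defined on an open polyhedral cone $\Pi_\xi$. We write $P_\xi$ in the coordinates $u$ of Section~\ref{sec:rescaling}, which are logarithmic in the generic case. The rescaled map is $F^\epsilon_\xi(y)=\epsilon^2P_\xi(y/\epsilon^2)$, and \cite[Theorem 6.9]{ADP} says that, for regular analytic vector fields,
\[
F^\epsilon_\xi\longrightarrow\pi_\xi\qquad(\epsilon\to0)
\]
with all derivatives, on compact subsets of $\Pi_\xi$.

Let $\nu$ be the largest order of tangency of the vector field with a facet, let $g$ solve $g'=-g^\nu$ with $g(0)=1$, and let $\delta_\xi$ be the minimum of the linear forms that define $\Pi_\xi$. Our first main result, Theorem~\ref{thm:sharp}, is the estimate
\[
|D^j(P_\xi-\pi_\xi-b_\xi)(u)|\le C\,|u|\,|g^{(j)}(\delta_\xi(u))|,
\]
valid whenever $|u|\ge1$ and $|u|\,|g'(\delta_\xi(u))|\le c$. Here $b_\xi$ is a constant vector, and a logarithm must be added when $(\nu,j)=(2,0)$. After rescaling it gives the following table.
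\begin{center}
\smallskip
\begin{tabular}{l|ccc}
 & $\nu=1$ & $\nu=2$ & $\nu\ge3$\\ \hline
$C^k$ error on compact sets & $\epsilon^2$ & $\epsilon^2\log(1/\epsilon)$ & $\epsilon^{2/(\nu-1)}$\\
width of the layer along $\partial\Pi_\xi$ & $\epsilon^2\log(1/\epsilon)$ & $\epsilon$ & $\epsilon^{2/\nu}$
\end{tabular}
\smallskip
\end{center}
All six entries are optimal, already for polynomial vector fields that are regular in the sense of~\cite{ADP}.

For analytic vector fields with $\nu=1$, Theorem~\ref{thm:dulac} continues $P_\xi$ to a large complex domain and gives a complete expansion
\[
P_\xi(u)\sim\pi_\xi(u)+b_\xi+\sum_\ell p_\ell(u)\,e^{-\ell(u)},
\]
with polynomials $p_\ell$ and real linear forms $\ell$. In dimension two this is the theorem of Dulac and Ilyashenko on hyperbolic polycycles~\cite{Il}.

These statements concern a bounded number of returns. Hyperbolic sets of the model persist by structural stability, which is how horseshoes are obtained in~\cite{ADP}. In the conservative case the model also has \emph{elliptic domains}, that is, discs in the levels of the first integrals on which it is a rigid rotation. As pointed out in~\cite[Section 10]{ADP}, they have no twist, so the usual KAM theorem does not transfer them to the flow. Our second main result, Theorem~\ref{thm:elliptic}, shows that they do persist when the rotation number is Diophantine. For every small $\epsilon$, and every point $y$ of the corresponding level that lies over a given compact part of the domain,
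\[
\sup_{n\in\Zz}\ \dist\Big((F^\epsilon_\xi)^n(y),\ \overline{\{\pi_\xi^m(y):m\in\Zz\}}\Big)\le C\epsilon^2 .
\]
Moreover, the proportion of these points that lie on invariant circles tends to one. For replicators with algebraic payoffs, an irrational rotation number is automatically Diophantine.

The proof starts from R\"ussmann's alternative: either some Birkhoff invariant is nonzero, or the map is linearizable~\cite{Ru1,Ru2}; see~\cite{FK} for stability without twist in the smooth case. Those results give an unspecified neighborhood of a fixed point whose own rotation number satisfies an arithmetic condition. We need almost the whole domain, and the rotation number of our fixed point may run through rational and Liouville values as $\epsilon$ varies. Two facts resolve this. First, by the complex expansion, a Birkhoff invariant that does not vanish identically is at least $e^{-K/\epsilon^2}$ for all small $\epsilon$, whereas averaging leaves a doubly exponentially small error. Second, if all the invariants vanish identically, area preservation removes the poles of the linearizing series at the resonant levels.

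Sections~\ref{sec:fields} and~\ref{sec:rescaling} recall the constructions of~\cite{ADP}. The sharp estimate is proved in Section~\ref{sec:sharp} and the expansion in Section~\ref{sec:dulac}. Section~\ref{sec:rotation} treats families of planar maps that tend to a rotation, and Section~\ref{sec:elliptic} applies it to elliptic domains. Section~\ref{sec:examples} contains the examples, including those that prove optimality, and Section~\ref{sec:further} lists what remains open.

\section{Vector Fields on Polytopes}\label{sec:fields}

In this section we fix the class of vector fields. Throughout the paper, $c$ and $C$ are positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

Let $\Gamma^d$ be a simple polytope of dimension $d\ge2$, with set of facets $F$. The $d$ facets through a vertex $v$ form the set $F_v$. For $\sigma\in F$, let $f_\sigma$ be an affine function that is zero on $\sigma$ and positive elsewhere on $\Gamma^d$. After multiplying these functions by a large number, the sets
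\[
N_v=\{q\in\Gamma^d: f_\sigma(q)\le1\text{ for }\sigma\in F_v\}
\]
are pairwise disjoint, and the coordinates $x_\sigma=f_\sigma$, $\sigma\in F_v$, identify $N_v$ with $[0,1]^d$. For an edge $\gamma$ with endpoints $v,v'$, let $N_\gamma$ be the set of points outside $N_v\cup N_{v'}$ at which $f_\sigma\le1$ for all $\sigma\supset\gamma$.

We consider vector fields $X$ on $\Gamma^d$ such that
\begin{equation}\label{eq:field}
df_\sigma(X)=f_\sigma^{\nu_\sigma}H_\sigma,\qquad H_\sigma\in C^{k+1}(\Gamma^d),\qquad\sigma\in F,
\end{equation}
where $k$ and the \emph{orders} $\nu_\sigma$ are positive integers. Every analytic vector field tangent to the faces has this form for all $k$, with the orders of tangency used in~\cite{ADP}. If $df_\sigma(X)\equiv0$, any order may be chosen. We put $\nu=\max_\sigma\nu_\sigma$.

\begin{defn}
The \emph{skeleton character} at $v$ is the vector $\chi^v\in\Rr^F$ with $\chi^v_\sigma=-H_\sigma(v)$ for $\sigma\in F_v$ and all other entries zero.

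Let $\gamma$ be an edge with endpoints $v,v'$, and let $\sigma\in F_v$ and $\sigma'\in F_{v'}$ be the facets that do not contain it. We call $\gamma$ a \emph{flowing edge} from $v$ to $v'$ if $\chi^v_\sigma<0<\chi^{v'}_{\sigma'}$ and $X$ has no zero inside $\gamma$. Its \emph{cross sections} are
\[
\Sigma^-_\gamma=\{q\in N_v\setminus\partial\Gamma^d:f_\sigma(q)=1\},\quad
\Sigma^+_\gamma=\{q\in N_{v'}\setminus\partial\Gamma^d:f_{\sigma'}(q)=1\}.
\]
A \emph{heteroclinic path} is a sequence $\xi=(\gamma_0,\dots,\gamma_m)$ of consecutive flowing edges. It is a \emph{cycle} if $\gamma_m=\gamma_0$.
\end{defn}

Nothing is assumed about the edges outside the path under study.

\section{Rescaling Coordinates and Skeleton Flow Maps}\label{sec:rescaling}

In this section we define the maps to be compared. The solutions of $g_n'=-g_n^n$, $g_n(0)=1$, on $[0,\infty)$ are
\[
g_1(s)=e^{-s},\qquad g_n(s)=(1+(n-1)s)^{-1/(n-1)}\quad(n\ge2).
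\]
We write $g=g_\nu$, so that $g_n\le g$ for $n\le\nu$. Where $0<f_\sigma\le1$, define $u_\sigma$ by $f_\sigma=g_{\nu_\sigma}(u_\sigma)$. Equation~\eqref{eq:field} becomes
\begin{equation}\label{eq:u}
\dot u_\sigma=-H_\sigma .
\end{equation}
The rescaling coordinates $\Psi_\epsilon$ of~\cite{ADP} are $y=\epsilon^2u$. Both $u$ and $y$ identify $\Sigma^\pm_\gamma$ with the open positive orthant of
\[
W_\gamma=\{y\in\Rr^F:y_\sigma=0\text{ unless }\gamma\subset\sigma\}.
\]

The \emph{global map} $P_\gamma$ follows orbits through $N_\gamma$, from $\Sigma^-_\gamma$ to $\Sigma^+_\gamma$. If $\gamma$ ends and $\gamma'$ starts at $v$, the \emph{local map} $P_{\gamma,\gamma'}$ follows orbits through $N_v$, from $\Sigma^+_\gamma$ to $\Sigma^-_{\gamma'}$. We always write these maps in the coordinates $u$. The linear counterpart of the local map is
\[
L_{\gamma,\gamma'}:W_\gamma\to W_{\gamma'},\qquad
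L_{\gamma,\gamma'}(y)=y-\frac{y_{\sigma_*}}{\chi^v_{\sigma_*}}\,\chi^v,
\]
where $\sigma_*\in F_v$ is the facet that does not contain $\gamma'$.

\begin{defn}
For a heteroclinic path $\xi=(\gamma_0,\dots,\gamma_m)$, the \emph{Poincar\'e map} and the \emph{skeleton flow map} are
\begin{align*}
P_\xi&=P_{\gamma_m}\circ P_{\gamma_{m-1},\gamma_m}\circ\dots\circ P_{\gamma_1}\circ P_{\gamma_0,\gamma_1},\\
\pi_\xi&=L_{\gamma_{m-1},\gamma_m}\circ\dots\circ L_{\gamma_0,\gamma_1}.
\end{align*}
We set $F^\epsilon_\xi(y)=\epsilon^2P_\xi(y/\epsilon^2)$. The \emph{margin} of $y\in W_{\gamma_0}$ is
\[
\delta_\xi(y)=\min\big\{(\pi_{(\gamma_0,\dots,\gamma_j)}y)_\sigma:0\le j\le m,\ \sigma\supset\gamma_j\big\},
\]
where $\pi_{(\gamma_0)}=\id$. Finally, $\Pi_\xi=\{\delta_\xi>0\}$.
\end{defn}

On $\Pi_\xi$ the margin is comparable to the distance to $\partial\Pi_\xi$. The maps $P_S$ and $\pi_S$ that~\cite{ADP} attaches to a structural set $S$ consist of finitely many branches $P_\xi$ and $\pi_\xi$. It therefore suffices to study one path at a time.

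\section{Asymptotic Poincar\'e Maps}\label{sec:sharp}

In this section we prove the sharp estimate, first for the global and local maps and then for their compositions.

\begin{defn}\label{def:model}
A map $P$ is \emph{modelled on} $\pi_\xi$ if there are $c,C>0$ and a vector $b$, with $b=0$ when $\nu\ge2$, such that the following holds. Every $u\in\Pi_\xi$ with
\begin{equation}\label{eq:range}
|u|\ge1,\qquad |u|\,|g'(\delta_\xi(u))|\le c
\end{equation}
is interior to the domain of $P$, and
\begin{equation}\label{eq:main}
|D^j(P-\pi_\xi-b)(u)|\le C\,|u|\,|g^{(j)}(\delta_\xi(u))|,\qquad0\le j\le k.
\end{equation}
In the single case $(\nu,j)=(2,0)$, the term $C\log(1+|u|)$ is added on the right.
\end{defn}

In the proofs we abbreviate
\[
r=|u|,\quad\delta=\delta_\xi(u),\quad\Lambda=1+(\nu-1)\delta,\quad
\vartheta=r|g'(\delta)|=rg(\delta)/\Lambda .
\]
Then $\Lambda\le Cr$ and $|g^{(j)}(\delta)|\asymp g(\delta)\Lambda^{-j}$. Since $r\ge1$, the margin $\delta$ is large when $\vartheta$ is small. For $n\le\nu$ and $0\le j\le k$ we have
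\begin{equation}\label{eq:far}
|g_n^{(j)}(s)|\le Cg(\delta)\Lambda^{-j}
\quad\text{if}\quad
\begin{cases}s\ge\delta-O(1),&\nu=1,\\ s\ge\delta/4,&\nu\ge2.\end{cases}
\end{equation}
We also use $\omega(r)=\int_0^rg$. It is comparable to $1$, $\log(1+r)$ or $r^{(\nu-2)/(\nu-1)}$, according as $\nu=1$, $\nu=2$ or $\nu\ge3$. If $\nu\ge2$, then $r\le C\vartheta\delta^{\nu/(\nu-1)}$, and so
\begin{equation}\label{eq:odelta}
\omega(r)+rg(\delta)=o(\delta)\qquad\text{as }\vartheta\to0 .
\end{equation}

\begin{lemma}\label{lem:global}
The global map $P_\gamma$ is modelled on $\pi_{(\gamma)}=\id$.
\end{lemma}

\begin{proof}
By~\eqref{eq:u}, $P_\gamma(u)=u+A(x)$, where $x_\sigma=g_{\nu_\sigma}(u_\sigma)$ for $\sigma\supset\gamma$, and $A_\sigma$ is the integral of $-H_\sigma$ along the orbit between the two sections. The edge crosses both sections transversally, in finite time. Hence $A$ is defined and $C^k$ near $x=0$, and~\eqref{eq:far} bounds $A(x)-A(0)$ and its $u$-derivatives as required. If $\nu=1$, take $b=A(0)$. If $\nu\ge2$, the constant $A(0)$ is absorbed in the error, because $rg(\delta)\ge c$.
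\end{proof}

\begin{lemma}\label{lem:local}
The local map $P_{\gamma,\gamma'}$ is modelled on $\pi_{(\gamma,\gamma')}=L_{\gamma,\gamma'}$.
\end{lemma}

\begin{proof}
Number the facets through the common vertex $v$ so that $\gamma$ is the $x_1$-axis and $\gamma'$ is the $x_d$-axis. Write $H=(H_1,\dots,H_d)$, and let $L$ be the projection of $\Rr^d$ onto $\{u_d=0\}$ along $\chi^v=-H(0)$. Thus $LH(x)=O(|x|)$. Since both edges are flowing, $H_1<0$ on $[0,1]e_1$ and $H_d>0$ on $[0,1]e_d$. Let $U$ be the solution of~\eqref{eq:u} that starts at $u$, where $u_1=0$.

\smallskip
\emph{Step 1: position of the orbit.}
Let $K$ be a large constant if $\nu=1$, and a small constant multiple of $\delta$ if $\nu\ge2$. Follow the orbit while it stays in $N_v$ and $|LU-Lu|\le K$. As $U_1,U_d\ge0$, the point $U$ is then within $CK$ of the segment $[u,Lu]$. The definition of the margin gives
\begin{equation}\label{eq:position}
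U_l\ge\delta-CK\quad(1<l<d),\qquad U_1+U_d\ge\delta-CK .
\end{equation}
We may assume $CK\le\delta/2$, and then $|U|\le Cr$.

Where $U_1\le U_d$, all coordinates other than $U_1$ are at least $\delta/4$. So $x$ is close to the $x_1$-axis and $\dot U_1\ge c$. Likewise $\dot U_d\le-c$ where $U_d\le U_1$. Both inequalities hold on $\{U_1=U_d\}$, so this hyperplane is crossed at most once. Use $U_1$ as variable of integration before the crossing and $U_d$ after it. The elapsed time is $O(r)$, and $x_1,x_d\le g(\min(U_1,U_d))$. Therefore
\begin{equation}\label{eq:intx}
|LU-Lu|\le C\int|x|\,dt\le C\omega(r)+Crg(\delta-CK),
\end{equation}
with constants independent of $K$. For $\nu=1$ the right side is at most $C+Ce^{CK}\vartheta$. For $\nu\ge2$ it is $o(\delta)$, by~\eqref{eq:odelta}. In both cases it is less than $K$ when $\vartheta$ is small. Thus the estimates hold until the orbit leaves $N_v$. It can only leave through $U_d=0$, and it does so transversally.

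\smallskip
\emph{Step 2: derivatives of the orbit.}
Let $s_0\ge\delta/4$ be the value of $U_1=U_d$ at the crossing. Keeping $s_0$ fixed, cut the orbit of each nearby initial point into three arcs. The first is parametrized by $U_1\in[0,s_0]$; let $a$ be the value of $U_d$ at its end. The second is parametrized by $\tau\in[0,1]$ through $U_d=a+\tau(s_0-a)$. It may run backwards in time, and for $u$ itself it is a single point. The third is parametrized by $U_d$, from $s_0$ to $0$. We claim that, at a fixed value of the parameter, the derivatives with respect to the initial point satisfy, at $u$,
\begin{equation}\label{eq:DU}
|D^jU|\le C\Lambda^{1-j},\qquad1\le j\le k .
\end{equation}

Put $i=1$ on the first arc and $i=d$ on the other two. On the first and third arcs, the coordinates $w=(U_l)_{l\ne i}$ obey $dw/ds=V(s,w)$, where $s=U_i$ and $V_l=H_l/H_i$. Along the orbit,
\[
\int|D^j_wV|\,|ds|\le C\Lambda^{1-j},\qquad1\le j\le k .
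\]
For $\nu=1$ this follows from $|D_w^jV|\le C|x|$ and~\eqref{eq:intx}. For $\nu\ge2$, \eqref{eq:far} bounds the integral by $Crg(\delta)\Lambda^{-j}=C\vartheta\Lambda^{1-j}$. The variational equation of order $j$ is linear with coefficient $D_wV$. Its forcing term is a sum of expressions $D^m_wV(D^{j_1}w,\dots,D^{j_m}w)$ with $m\ge2$ and $j_1+\dots+j_m=j$. By Gronwall's inequality and induction on $j$, the bounds~\eqref{eq:DU} propagate along these arcs.

On the second arc, $dU/d\tau=(s_0-a)H/H_d$ and all coordinates are at least $\delta/4$. The derivatives of order $j$ of the right side with respect to $(U,a)$ are $O(\Lambda^{1-j})$, so the same argument applies. This proves the claim.

\smallskip
\emph{Step 3: an exact formula.}
For $i\in\{1,d\}$ define
\[
B_i(s)=\int_0^s\frac{LH}{H_i}\big(g_{\nu_i}(s')e_i\big)\,ds',
\]
and put
\[
G(x)=-LH(x)+\sum_{i\in\{1,d\}}H_i(x)\,\frac{LH}{H_i}(x_ie_i).
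\]
The function $G$ is $C^{k+1}$ and vanishes on both axes. It is the time derivative of $LU-B_1(U_1)-B_d(U_d)$. Hence $u'=P_{\gamma,\gamma'}(u)$ satisfies
\begin{equation}\label{eq:exact}
u'=Lu+B_1(u'_1)-B_d(u_d)+\int G\,dt .
\end{equation}

On each arc, $G\,dt=-(G/H_i)\,dU_i$. Consider the derivatives of $G/H_i$ of order $0\le j\le k$, with respect to $w$ on the first and third arcs and with respect to $U$ on the second. They are $O(g(\delta)\Lambda^{-j})$. For $\nu\ge2$ this follows from~\eqref{eq:far} and the vanishing of $G$ on the axes. For $\nu=1$, put
\[
M=x_1x_d+\sum_{1<l<d}x_l ,
\]
which is $O(e^{-\delta})$ by~\eqref{eq:position}. As $\partial/\partial U_l=-x_l\,\partial/\partial x_l$, it suffices to check that $x^\beta\partial^\beta G=O(M)$ for $|\beta|\le k$. For $\beta=0$ this holds because $G$ is $C^2$ and vanishes on both axes. For $\beta\ne0$ the monomial $x^\beta$ is itself $O(M)$, unless it is a power of $x_1$ or of $x_d$. In that case $\partial^\beta G$ is $C^1$ and vanishes on the corresponding axis, which gives the bound.

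The first and third arcs have parameter length $O(r)$, and $\Lambda\le Cr$. By~\eqref{eq:DU} and the chain rule,
\[
\Big|D^j\int G\,dt\Big|\le Crg(\delta)\Lambda^{-j},\qquad0\le j\le k.
\]
The numbers $u_1'$ and $u_d$ are in the range of~\eqref{eq:far}, where $B_i^{(j)}=O(g(\delta)\Lambda^{1-j})$ for $j\ge1$. So the derivatives of the two middle terms of~\eqref{eq:exact} obey the same bound.

It remains to estimate the values of these two terms. If $\nu=1$, then $B_i(s)=B_i(\infty)+O(e^{-s})$, and we take $b=B_1(\infty)-B_d(\infty)$. If $\nu\ge2$, they are $O(\omega(r))$. This is the logarithmic term when $\nu=2$, and it is $O(rg(\delta))$ when $\nu\ge3$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $X$ satisfy~\eqref{eq:field}. For every heteroclinic path $\xi$, the Poincar\'e map $P_\xi$ is modelled on $\pi_\xi$. That is, it is defined on the region~\eqref{eq:range} and satisfies~\eqref{eq:main} there, for a constant vector $b=b_\xi$.
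\end{theorem}

\begin{proof}
We add the factors of $P_\xi$ one at a time, always with $\delta=\delta_\xi(u)$. Suppose that a partial composition $P$ satisfies~\eqref{eq:main}, with its own linear part $\pi$. Then $|P(u)-\pi(u)|$ is $O(1)$ if $\nu=1$, and $o(\delta)$ if $\nu\ge2$. So $|P(u)|\le Cr$, and the margin of $P(u)$ for the next factor is at least $\delta-O(1)$, respectively $\delta/2$. After decreasing $c$, Lemma~\ref{lem:global} or~\ref{lem:local} applies at $P(u)$. By~\eqref{eq:far}, it bounds the error of the next factor by the right side of~\eqref{eq:main}. Since $|D^jP(u)|\le C\Lambda^{1-j}$ for $j\ge1$, the chain rule gives~\eqref{eq:main} for the longer composition.
\end{proof}

\begin{corollary}\label{cor:rates}
Let $X$ satisfy~\eqref{eq:field}, let $\xi$ be a heteroclinic path, and let $\epsilon\to0$.
\begin{enumerate}
\item On every compact set $K\subset\Pi_\xi$,
\[
\|F^\epsilon_\xi-\pi_\xi\|_{C^k(K)}=
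\begin{cases}O(\epsilon^2),&\nu=1,\\ O(\epsilon^2\log(1/\epsilon)),&\nu=2,\\ O(\epsilon^{2/(\nu-1)}),&\nu\ge3.\end{cases}
\]
If $\nu=1$, then also $\|F^\epsilon_\xi-\pi_\xi-\epsilon^2b_\xi\|_{C^k(K)}=O(e^{-c/\epsilon^2})$.
\item The point $F^\epsilon_\xi(y)$ is defined, and $|F^\epsilon_\xi(y)-\pi_\xi(y)|=O(\epsilon^{2/\nu})$, uniformly for all $|y|\le1$ such that
\[
\delta_\xi(y)\ge
\begin{cases}\epsilon^2\,(2\log(1/\epsilon)+C),&\nu=1,\\ C\epsilon^{2/\nu},&\nu\ge2.\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Substitute $u=y/\epsilon^2$ in~\eqref{eq:range} and~\eqref{eq:main}.
\end{proof}

\begin{remark}
The proofs use only the orders of the facets that meet $\xi$, so $\nu$ may be taken to be the largest of these. They also express $b_\xi$ by one-dimensional integrals along the edges.
\end{remark}

\section{Asymptotic Expansions}\label{sec:dulac}

In this section $X$ is analytic and $\nu=1$. We expand $P_\xi$ to all orders on a complex domain. The definitions adapt Ilyashenko's almost regular germs~\cite{Il} to several variables, and item (d) of Lemma~\ref{lem:class} is his quasi-analyticity argument.

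Let $\Pi=\{\delta>0\}\subset\Rr^m$ be a non-empty cone, where $\delta$ is the minimum of finitely many linear forms. For complex $u$ we write $\delta$ for $\delta(\re u)$, and we put
\[
T_C=T_C(\Pi)=\{u\in\Cc^m:\delta>C\log(2+|u|)\}.
\]

\begin{defn}
A \emph{remainder} on $\Pi$ is a function $R$, holomorphic on some $T_C$, with the following property. For every $n$ there is a finite sum $Q_n=\sum_\ell p_\ell\,e^{-\ell}$ such that $R-Q_n=O(e^{-n\delta})$ on some $T_{C_n}$. Here the $p_\ell$ are complex polynomials, and the $\ell$ are real linear forms that are positive on $\Pi$.

A \emph{Dulac map} from $\Pi$ to another such cone $\Pi'$ is a map $u\mapsto Au+b+R(u)$, where $A$ is real linear, $A\Pi\subset\Pi'$, $b$ is real, and the components of $R$ are remainders.
\end{defn}

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(a)] Remainders are stable under sums, products, multiplication by polynomials, differentiation, and substitution in convergent power series without constant term.
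\item[(b)] A remainder composed with a Dulac map is a remainder. Hence compositions of Dulac maps are Dulac maps.
\item[(c)] Let $\Theta$ be an affine Dulac map from $\Pi$ to $\Pi'\subset\Rr^{m'}$, and let $R$ be a $\Cc^{m'}$-valued remainder on $\Pi'$. For $u$ in some $T_C$, the equation $w=R(\Theta(u)+w)$ has a unique solution with $|w|\le1$, and this solution is a remainder. In particular, a Dulac map whose linear part is a bijection from $\Pi$ onto $\Pi'$ has a Dulac inverse.
\item[(d)] A remainder on $(0,\infty)$ either vanishes for all large real $t$, or equals $a\,t^je^{-\kappa t}(1+o(1))$ as $\re t\to\infty$ with $|\im t|\le1$, for some $a\ne0$, $j\ge0$ and $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Farkas' lemma, a linear form that is positive on $\Pi$ is at least $c\delta$ there. On $T_C$ we have $|u|\le e^{\delta/C}$. So every remainder is $O(e^{-c\delta})$ on some $T_C$. Any neighborhood of $T_{C'}$ of fixed radius lies in $T_C$ when $C'$ is large. Also, a function that is holomorphic on some $T_C$, and that for every $n$ is within $O(e^{-n\delta})$ of a remainder on some $T_{C_n}$, is a remainder. Item (a) follows from these observations, Cauchy's estimates and Taylor's formula.

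For (b), note that $\delta'(Au)\ge c\,\delta(u)$ on $\Pi$. Thus the Dulac map sends $T_{C'}(\Pi)$ into any prescribed $T_C(\Pi')$ when $C'$ is large. It remains to observe that $p(Au+b+R)\,e^{-\ell(Au+b)}e^{-\ell(R)}$ is a remainder, by (a).

In (c) the right side is a contraction of the unit ball, with Lipschitz constant $O(e^{-c\delta})$. The iterates of $w=0$ are remainders by (b), and the $n$-th is within $O(e^{-nc\delta})$ of the solution. To invert $Au+b+R(u)$, take $\Theta(u')=A^{-1}(u'-b)$ and the remainder $-A^{-1}R$.

In (d), if some $Q_n$ contains a nonzero term with exponent less than $n$, then the term of least exponent dominates. Otherwise $R(t)=O(e^{-nt})$ on the real axis, for every $n$. The map $t(\zeta)=\zeta+C'\sqrt{1+\zeta}$ satisfies, for $\re\zeta>0$,
\[
\re t\ge C'|1+\zeta|^{1/2}/\sqrt2,\qquad|t|\le(1+C')|1+\zeta| .
\]
So it sends the right half-plane into $T_C$ when $C'$ is large. Then $R(t(\zeta))$ is bounded on the half-plane and decays faster than every exponential on the real axis. By the Phragm\'en--Lindel\"of theorem it is zero.
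\end{proof}

These operations preserve the property of being real at real points.

\begin{lemma}\label{lem:localdulac}
The local map $P_{\gamma,\gamma'}$ extends to a Dulac map on $\Pi_{(\gamma,\gamma')}$ with linear part $L_{\gamma,\gamma'}$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:local}. Fix $i\in\{1,d\}$ and use $s=U_i$ as time. Near the $x_i$-axis the other coordinates satisfy
\[
\frac{dw}{ds}=a+\Phi_0(e^{-s})+\Phi(e^{-s},e^{-w}),\qquad a_l=\chi^v_l/\chi^v_i .
\]
Exponentials and products of vectors are taken componentwise. The functions $\Phi_0$ and $\Phi$ are holomorphic near $[0,1]$ and $[0,1]\times\{0\}$, with $\Phi_0(0)=0$ and $\Phi(\cdot,0)=0$. For complex $s$ with large real part, we integrate along the broken line from $0$ to $\re s$ to $s$. The function $B(s)=\int_0^s\Phi_0(e^{-s'})\,ds'$ is bounded on these lines, and for large $\re s$ it is a holomorphic function of $e^{-s}$ near $0$.

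Write the solution with initial value $w$ as $w+as+B(s)+E(s,x)$, where $x=e^{-w}$. Then
\begin{equation}\label{eq:E}
\partial_sE=\Phi\big(e^{-s},\,x\,e^{-as-B(s)-E}\big),\qquad E(0,x)=0 .
\end{equation}
We claim that $E(s,e^{-w})$ is a remainder on the cone
\[
\mathcal K_i=\{(s,w):s>0,\ w_l>0,\ w_l+a_ls>0\text{ for all }l\ne i\}.
\]

Fix $s$, and let $x$ range over the polydisc $|x_l|\le c|s|^{-1}\min(1,e^{a_l\re s})$. If $c$ is small, the right side of~\eqref{eq:E} is at most $1/(4|s|)$ along the broken line, as long as $|E|\le1$. Hence $E(s,\cdot)$ is holomorphic and bounded by $1$ on this polydisc. For $(s,w)\in T_C(\mathcal K_i)$ with $C$ large, the point $e^{-w}$ lies in the same polydisc contracted by the factor $e^{-\delta/2}$. So the Taylor polynomial $\sum_{0<|m|\le n}E_m(s)x^m$ approximates $E$ there within $O(e^{-n\delta/2})$.

For a multi-index $m$, let $\mathcal B_m$ consist of the functions which, for large $\re s$, are finite sums of terms
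\[
s^j\,e^{-(m'\cdot a)s}\,\phi(e^{-s}),\qquad0\le m'\le m,\quad\phi\text{ holomorphic at }0 .
\]
We have $\mathcal B_m\mathcal B_{m'}\subset\mathcal B_{m+m'}$. Termwise integration shows that $\mathcal B_m$ contains all primitives of its elements; a resonant term only raises the power of $s$. Comparing powers of $x$ in~\eqref{eq:E} gives $E_m\in\mathcal B_m$, by induction on $|m|$. The form
\[
m\cdot w+(m'\cdot a)s=(m-m')\cdot w+m'\cdot(w+as)
\]
is positive on $\mathcal K_i$ when $m\ne0$. So $E_m(s)e^{-m\cdot w}$ is a remainder, and the claim follows.

Thus $A_i(s,w)=(s,\,w+as+B(s)+E)$, viewed as a point $U$ with $U_i=s$, is a Dulac map on $\mathcal K_i$ with invertible linear part. For real arguments in $T_C$, it is the point where the orbit through $w\in\{U_i=0\}$ meets $\{U_i=s\}$, and the arc between the two points lies in $N_v$. The map $u\mapsto A_1(\frac12(Lu)_1,u)$ has linear part $\frac12(u+Lu)$. This point is also the image of $(\frac12u_d,Lu)\in\mathcal K_d$ under the linear part of $A_d$. Therefore $A_d^{-1}\big(A_1(\frac12(Lu)_1,u)\big)$ is a Dulac map, by Lemma~\ref{lem:class}. Its $w$-component is $P_{\gamma,\gamma'}(u)$.
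\end{proof}

\begin{theorem}\label{thm:dulac}
Let $X$ be analytic with $\nu=1$, and let $\xi$ be a heteroclinic path with $\Pi_\xi\ne\emptyset$. Then $P_\xi-\pi_\xi-b_\xi$ extends to a remainder on $\Pi_\xi$.
\end{theorem}

\begin{proof}
Each global map has the form $u+A(e^{-u})$ with $A$ analytic at $0$, so it is a Dulac map. Now apply Lemmas~\ref{lem:localdulac} and~\ref{lem:class}(b).
\end{proof}

\section{Perturbations of a Diophantine Rotation}\label{sec:rotation}

In this section we prove a stability result for area preserving maps that differ from a rotation by a remainder.

Let $\Bb_r=\{z\in\Cc^2:|z_1|,|z_2|<r\}$, and let $\|\cdot\|_r$ be the supremum norm on it. The \emph{real plane} is $\{z_2=\bar z_1\}$, and it meets $\Bb_r$ in a disc $D_r$. A map is \emph{real} if it preserves this plane. For $\rho\in\Cc$ put
\[
\lambda=e^{2\pi i\rho},\qquad R_\rho(z)=(\lambda z_1,\lambda^{-1}z_2).
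\]
A power series $Y$ with values in $\Cc^2$ splits as $\sum_{k\in\Zz}Y_k$, where $R_\rho^{-1}\circ Y_k\circ R_\rho=\lambda^kY_k$ for all $\rho$. The \emph{resonant part} $Y_0$ has the form $(z_1A_1(z_1z_2),z_2A_2(z_1z_2))$. Finally, let
\[
\DC(\kappa,\tau)=\{\rho\in\Cc:\dist(k\rho,\Zz)\ge\kappa|k|^{-\tau}\text{ for all }k\ne0\}.
\]
A real number is \emph{Diophantine} if it lies in one of these sets, with $\kappa,\tau>0$.

The next two lemmas contain standard normal form arguments. We include them because we need complex $\rho$ and almost the full radius. Constants depend only on $\kappa$, $\tau$ and the radii.

\begin{lemma}\label{lem:step}
Let $\rho\in\DC(\kappa,\tau)$ and $f=R_\rho\circ(\id+Y)$, where $Y=O(z^{m'})$, $Y-Y_0=O(z^m)$, $1\le m'\le m$ and $m\ge2$. Put $\psi=\sum_{k\ne0}Y_k/(\lambda^k-1)$ and $a=2\tau+3$. If $0<\sigma<\min(1,r)$ and $C\sigma^{-a}\|Y\|_r\le1$, then, as germs at $0$,
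\[
(\id+\psi)^{-1}\circ f\circ(\id+\psi)=R_\rho\circ(\id+Y_0+Q).
\]
Here $\id+\psi$ maps $\Bb_{r-\sigma}$ into $\Bb_r$, $Q=O(z^{m+m'-1})$, and
\[
\|\psi\|_{r-\sigma}\le C\sigma^{-a}\|Y-Y_0\|_r,\qquad
\|Q\|_{r-\sigma}\le C\sigma^{-a}\|Y\|_r\|Y-Y_0\|_r .
\]
If $\rho$ and $f$ are real, so is $\psi$.
\end{lemma}

\begin{proof}
Each $Y_k$ is a Fourier coefficient of $s\mapsto R_s^{-1}\circ Y\circ R_s$, $s\in\Rr/\Zz$, and it is $O(z^{|k|-1})$. By Schwarz's lemma, $\|Y_k\|_{r-\sigma/4}\le Ce^{-c\sigma|k|}\|Y-Y_0\|_r$ for $k\ne0$. Also $|\lambda^k-1|\ge c|k|^{-\tau}$. Hence $\psi$ and
\[
\tilde\psi:=R_\rho^{-1}\circ\psi\circ R_\rho=\psi+Y-Y_0
\]
are bounded by $C\sigma^{-\tau-1}\|Y-Y_0\|_r$ on $\Bb_{r-\sigma/4}$. The conjugated map is $R_\rho\circ(\id+Y^+)$, where
\[
\id+Y^+=(\id+\tilde\psi)^{-1}\circ(\id+Y)\circ(\id+\psi).
\]
This formula does not involve $R_\rho$. Under the smallness assumption it defines $Y^+$ on $\Bb_{r-\sigma}$, with norm at most $C\sigma^{-\tau-1}\|Y\|_r$. It can be rearranged as
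\[
Y^+-Y_0=\big(Y\circ(\id+\psi)-Y\big)-\big(\tilde\psi\circ(\id+Y^+)-\tilde\psi\big).
\]
This gives the order of $Q$, and Cauchy's estimates give its size.
\end{proof}

Item (a) below is Neishtadt's averaging argument~\cite{Ne}, and item (b) is R\"ussmann's argument~\cite{Ru1}.

\begin{lemma}\label{lem:nf}
Let $r'<r$, let $f$ be as in Lemma~\ref{lem:step}, and suppose that $\|Y\|_r\le\mu$ with $\mu$ small.
\begin{enumerate}
\item[(a)] If $\rho$ and $f$ are real, a real change of variables $\id+O(\mu^{1/2})$ on $\Bb_{r'}$ conjugates $f$ to $R_\rho\circ(\id+Z+Q)$, where $Z$ is resonant, $\|Z\|_{r'}\le C\mu$ and $\|Q\|_{r'}\le\exp(-\mu^{-c})$. Moreover $Z-Y=O(z^m)$.
\item[(b)] Suppose that $Y=O(z^2)$, and that $f\circ\Phi=\Phi\circ R_\rho$ for a formal series $\Phi=\id+O(z^2)$. Then there is a unique such series with resonant part $\id$, and it satisfies $\|\Phi-\id\|_{r'}\le C\mu$.
\end{enumerate}
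\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:step} repeatedly, $\lfloor(r-r')/(2\sigma)\rfloor$ times, with $\sigma=\mu^{1/(2a)}$. While $\|Y\|\le2\mu$, each step multiplies the norm of the non-resonant part by $O(\mu^{1/2})\le1/4$. The norms of the successive $Q$ have sum $O(\mu^{3/2})$, so the bound $\|Y\|\le2\mu$ persists. The norms of the successive $\psi$ have sum $O(\mu^{1/2})$. Terms of degree less than $m$ never change.

(b) For $\Phi=\id+\varphi$ the conjugacy equation reads
\begin{equation}\label{eq:lin}
R_\rho^{-1}\circ\varphi\circ R_\rho-\varphi=Y\circ(\id+\varphi).
\end{equation}
Resonant series commute with all rotations. So if $\Phi$ is a solution, then $\Phi\circ\Phi_0^{-1}$ is a solution with resonant part $\id$. Such a solution is determined by~\eqref{eq:lin}, degree by degree. If $Y=O(z^{n+1})$, it has $\varphi=O(z^{n+1})$, and the resonant part of~\eqref{eq:lin} gives $Y_0=O(z^{2n+1})$.

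One application of Lemma~\ref{lem:step} therefore replaces $Y=O(z^{n+1})$ by $Y_0+Q=O(z^{2n+1})$, whose norm is at most $3\|Y\|$. At step $j$ we have $n=2^j$, and we take $\sigma_j=\sigma_02^{-j/2}$, with $\sigma_0$ a small multiple of $r-r'$. We then reduce the radius by a further $\sigma_j$. By Schwarz's lemma, the step multiplies the norm by at most $3\exp(-c\,2^{j/2})$. For small $\mu$ the smallness assumption thus holds at every step, and the norms of the successive $\psi$ have sum $O(\mu)$. The composed changes of variables are uniformly $\id+O(\mu)$, and their Taylor coefficients stabilize. They converge to a solution $\Phi=\id+O(\mu)$ on a bidisc larger than $\Bb_{r'}$. Then $\Phi\circ\Phi_0^{-1}=\id+O(\mu)$ on $\Bb_{r'}$.
\end{proof}

We shall use Moser's twist theorem in the following form~\cite[\S\S32--33]{SM}. Fix $s>0$. Let
\begin{equation}\label{eq:twist}
T(\theta,J)=(\theta+J,J)+\phi(\theta,J),\qquad\theta\bmod1,
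\end{equation}
be real analytic on $|\im\theta|<s$, $|\re J|<3$, $|\im J|<s$, and suppose that every graph over the circle meets its image. Given $\kappa>0$, if $\sup|\phi|$ is small enough, then for each $\omega\in[-2,2]\cap\DC(\kappa,2)$ there is an analytic embedding of the circle, $\kappa$-close in $C^1$ to $\theta\mapsto(\theta,\omega)$, which conjugates the rotation by $\omega$ to $T$. We also need the following well known complement.

\begin{lemma}\label{lem:area}
If $\sup|\phi|$ is small enough in terms of $\kappa$, these curves cover the annulus $|J|\le1$ except for a set of area $O(\kappa)$.
\end{lemma}

\begin{proof}
The curves are disjoint graphs $J=J_\omega(\theta)$. Let $\Theta(\theta)$ be the parameter on the curve of rotation number $\omega$, and let $T_1$ be the first component of the lift of $T$. Since $\Theta'$ and $\partial_JT_1$ are $1+O(\kappa)$,
\[
\Theta(T_1(\theta,J))-\Theta(\theta)=\omega+(1+O(\kappa))(J-J_\omega(\theta)).
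\]
Integrate against the invariant probability on the curve of rotation number $\omega'$, whose density in $\theta$ is $1+O(\kappa)$. As $J_{\omega'}-J_\omega$ has constant sign, we get
\[
\omega'-\omega=(1+O(\kappa))\int(J_{\omega'}-J_\omega)\,d\theta .
\]
So these uniformly Lipschitz graphs depend monotonically and continuously on $\omega$. The gaps between them correspond to the gaps of $[-2,2]\cap\DC(\kappa,2)$, whose total length is $O(\kappa)$.
\end{proof}

\begin{proposition}\label{prop:family}
Let $\alpha$ be Diophantine and let $\mathcal S=\{\re t>t_0,\ |\im t|<1\}$. Let $f_t=R_{\rho(t)}\circ(\id+Y)$, with $Y=O(z^2)$, be holomorphic in $(t,z)\in\mathcal S\times\Bb_r$. Assume that
\begin{enumerate}
\item[(i)] $\|Y\|_r=O(e^{-c\re t})$;
\item[(ii)] $\rho-\alpha$ and each Taylor coefficient of $Y$ agree, for large $\re t$, with remainders on $(0,\infty)$;
\item[(iii)] for real $t$, the map $f_t$ is real and preserves a smooth area form.
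\end{enumerate}
Let $r'<r$. There is $c'>0$ such that, for every large real $t$ and every $z\in D_{r'}$, all iterates of $z$ are defined and
\[
\big|\,|f_t^n(z)|-|z|\,\big|\le e^{-c't},\qquad n\in\Zz .
\]
The analytic invariant circles on which $f_t$ is conjugate to a rotation cover $D_{r'}$, except for a set whose area tends to $0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Fix radii $r>r_1>r_2>r_3>r'$. Changes of variables that are exponentially close to the identity do not affect the conclusions. There are unique formal series $\varphi,Z=O(z^2)$, with $\varphi_0=0$ and $Z$ resonant, such that
\[
R_\rho^{-1}\circ\varphi\circ R_\rho-\varphi+Z=Y\circ(\id+\varphi).
\]
Their coefficients are polynomials in those of $Y$ and in the quantities $1/(\lambda^k-1)$, $k\ne0$, and they vanish when $Y=0$. Since $\rho(t)$ tends to the irrational number $\alpha$, each coefficient is meromorphic on $\mathcal S$ and agrees with a remainder for large $\re t$.

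\smallskip
\emph{Case 1: $Z$ is not identically zero.}
Let its lowest term be $(z_1z_2)^m(b_1z_1,b_2z_2)$, and let $t$ be real and large. Then $b_2=\bar b_1$, and Lemma~\ref{lem:class}(d) gives
\begin{equation}\label{eq:lower}
|b_1(t)|\ge e^{-Kt}\qquad\text{for all large }t .
\end{equation}
Conjugating by the Taylor polynomial of $\id+\varphi$ of degree $2m+1$ turns $f_t$ into $R_\rho\circ(\id+Z)+O(z^{2m+2})$. Regard this map as a perturbation of $R_\alpha$, and apply Lemma~\ref{lem:nf}(a) with the rotation number $\alpha$. Writing $I=z_1z_2$ and $\varrho=\exp(-e^{ct})$, we obtain on $\Bb_{r_1}$ a map
\[
f(z)=\big(z_1e^{A(I)+2\pi i\beta(I)},\ z_2e^{A(I)-2\pi i\beta(I)}\big)+O(\varrho).
\]
The functions $A$ and $\beta-\alpha$ are holomorphic and exponentially small for $|I|<r_1^2$, they are real for real $I$, and
\[
A+2\pi i\beta=2\pi i\rho+b_1I^m+O(I^{m+1}).
\]

By (iii), every Jordan curve around $0$ meets its image. Applied to circles, this gives $A=O(\varrho)$ on $[r_1^2/4,r_1^2/2]$. By the two-constants theorem, $A=O(\varrho^{c})$ for $|I|\le r_2^2$. Decreasing the constant in the definition of $\varrho$, we absorb $A$ in the error term on $\Bb_{r_2}$. Now~\eqref{eq:lower} and Cauchy's estimates give $\max_{|I|\le r_3^2}|\beta'|\ge e^{-Ct}$.

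We use the following consequence of Cartan's estimate~\cite[Lecture 11]{Le}. If a holomorphic function is bounded by $1$ on a disc, and its maximum modulus on a smaller concentric disc is at least $e^{-M}$ with $M\ge1$, then on a diameter of the smaller disc its modulus exceeds $\varepsilon$ outside a set of length $C\varepsilon^{c/M}$. Take $\varepsilon=\varrho^{1/10}$, and call $I_0\in[e^{-t},r_3^2]$ \emph{good} if $|\beta'(I_0)|\ge\varepsilon$. Since $M=O(t)$, the points of $[0,r_3^2]$ that are not good have measure at most $2e^{-t}$.

Let $I_0$ be good. On the disc $|I-I_0|\le\varepsilon^{3/2}$ we have $\beta'=\beta'(I_0)(1+o(1))$. So $\beta$ is univalent there, and its image contains the disc of radius $\varepsilon^{5/2}/2$ about $\beta(I_0)$. Put $n=\lceil\varepsilon^{-3}\rceil$ and introduce coordinates $(\theta,J)$ by
\[
z=\sqrt I\,(e^{2\pi i\theta},e^{-2\pi i\theta}),\qquad J=n\beta(I)-\lfloor n\beta(I_0)\rfloor .
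\]
They are valid for $|J|<4$ and $|\im\theta|<4s$, where $s>0$ is small and depends only on the radii. One iterate of $f$ adds $\beta(I)+O(e^t\varrho)$ to $\theta$ and $O(n\varrho)$ to $J$. Hence $f^n$ has the form~\eqref{eq:twist} on the domain stated there, with
\[
\sup|\phi|=O(n^2e^t\varrho)=O(e^t\varepsilon^4)=o(1),
\]
uniformly in $I_0$. As $I$ changes by $O(\varrho)$ per iterate, $f^n$ is defined on the whole real disc bounded by any of the graphs in question. So it has the intersection property, and Moser's theorem applies.

Each curve $\mathcal C$ obtained in this way is invariant under $f$ itself. Indeed, $\mathcal C$ and $f(\mathcal C)$ intersect and are both minimal for $f^n$, so they coincide. On $\mathcal C$ the map $f$ commutes with an irrational rotation, and so it is a rotation.

We have found an invariant circle within $\varepsilon^{3/2}$ of every good value of $I$. These circles confine the orbits, so $I$ varies by $O(e^{-t})$ along each orbit that starts near $D_{r'}$. This proves the first assertion. The annuli $0\le J\le1$ attached to the good values cover those values. Two of them coincide or have disjoint interiors, because they are bounded by consecutive solutions of $n\beta(I)\in\Zz$. On each annulus $dJ/dI$ is constant up to a factor $1+o(1)$. Lemma~\ref{lem:area}, in which $\kappa$ is arbitrary, gives the second assertion.

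\smallskip
\emph{Case 2: $Z\equiv0$.}
Now $\id+\varphi$ formally linearizes $f_t$. We show that $\|\varphi\|_{r_2}=O(e^{-ct})$ for every large real $t$, which implies both assertions. If $\rho\equiv\alpha$, this is Lemma~\ref{lem:nf}(b). We therefore assume that $\rho$ is not constant.

\emph{Claim: $\varphi$ has no pole at a real point $t_*$ where $\rho'(t_*)\ne0$.}
Suppose it has one. Then $\rho(t_*)$ is rational, with denominator $q$ say. Let $n$ be the least degree in which there is a pole. Conjugate $f_t$ by the Taylor polynomial of $\id+\varphi$ of degree $n-1$. The result is holomorphic near $t_*$ and has the form $R_\rho\circ(\id+V+O(z^{n+1}))$, with $V$ homogeneous of degree $n$. It is linearized by a series $\id+\varphi^{(n)}+O(z^{n+1})$, where $\varphi^{(n)}$ is the part of $\varphi$ of degree $n$. Equation~\eqref{eq:lin} in degree $n$ gives
\begin{equation}\label{eq:phin}
\varphi^{(n)}=\sum_{k\ne0}\frac{V_k}{\lambda^k-1}.
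\end{equation}
Its resonant part in degree $2n-1$ shows that $\sum_{k\ne0}DV_{-k}\cdot V_k/(\lambda^k-1)$ is holomorphic at $t_*$. The residue vanishes, so at $t_*$
\begin{equation}\label{eq:residue}
\sum_{k>0,\ q\mid k}\frac1k\,\big(DV_{-k}\cdot V_k-DV_k\cdot V_{-k}\big)=0 .
\end{equation}

At $t_*$ the $q$-th iterate of the map is $\id+q\sum_{q\mid k}V_k+O(z^{n+1})$. It preserves a smooth area form. Comparing terms of degree $n-1$ in this invariance shows that each $V_k$ with $q\mid k$ is divergence free. Thus, for $k>0$ and $q\mid k$, either $V_{\pm k}=0$, or there are integers $a,b\ge0$ with $a+b=n+1$ and $a-b=k$ such that
\begin{align*}
V_k&=ic_k\big(b\,z_1^az_2^{b-1},\,-a\,z_1^{a-1}z_2^b\big),\\
V_{-k}&=i\bar c_k\big(a\,z_1^bz_2^{a-1},\,-b\,z_1^{b-1}z_2^a\big).
\end{align*}
The coefficients are conjugate because $V$ is real. The first component of $DV_{-k}\cdot V_k-DV_k\cdot V_{-k}$ is
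\[
|c_k|^2(a-b)(a+b)(a+b-1)\,z_1^nz_2^{n-1}=k\,n(n+1)\,|c_k|^2\,z_1^nz_2^{n-1}.
\]
So~\eqref{eq:residue} says that $\sum|c_k|^2=0$. Hence $V_k$ vanishes at $t_*$ for every nonzero multiple $k$ of $q$. The zeros of $\lambda^k-1$ at $t_*$ are simple, so~\eqref{eq:phin} has no pole. This contradiction proves the claim.

Let $t_1$ be real and large, and put $\Delta=|\rho(t_1)-\alpha|$. By Lemma~\ref{lem:class}(d), as $t_1\to\infty$,
\[
\frac{\rho(t_1+\zeta)-\alpha}{\rho(t_1)-\alpha}\longrightarrow e^{-\kappa_0\zeta}\qquad\text{uniformly for }|\zeta|<1,
\]
for some $\kappa_0>0$. So $\rho$ is univalent on a disc of fixed radius about $t_1$, and the image contains the disc of radius $c_0\Delta$ about $\rho(t_1)$, with $0<c_0<1$ fixed. By univalence and reality, $\rho$ takes real values only at the real points of the first disc. By the claim, all coefficients of $\varphi$ are holomorphic on that disc.

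Let $\alpha\in\DC(\kappa,\tau)$ and $k_0=(\kappa/4\Delta)^{1/(\tau+1)}$. Every real number within $2\Delta$ of $\alpha$ satisfies the inequalities that define $\DC(\kappa/2,\tau+3)$ for $|k|\le k_0$. The remaining inequalities exclude a set of measure $O(k_0^{-\tau-2})=o(\Delta)$. We can therefore choose $\rho_-<\rho(t_1)<\rho_+$ in $\DC(\kappa/2,\tau+3)$, both within $c_0\Delta/2$ of $\rho(t_1)$.

Let $\mathcal U\subset\Cc$ be the square with diagonal $[\rho_-,\rho_+]$. The distance from a real number $x$ to $\partial\mathcal U$ is at least $\min_\pm|x-\rho_\pm|/\sqrt2$. Hence $\partial\mathcal U\subset\DC(\kappa/3,\tau+3)$. Where $\rho(t)\in\partial\mathcal U$, Lemma~\ref{lem:nf}(b) bounds each coefficient of $\varphi$ of degree $j$ by $Ce^{-ct_1}r_1^{-j}$. By the maximum principle the same bounds hold at $t_1$. Summing them gives $\|\varphi\|_{r_2}\le Ce^{-ct_1}$ at $t_1$.
\end{proof}

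\section{Elliptic Domains}\label{sec:elliptic}

In this section we compare the Poincar\'e map with the skeleton flow map over infinitely many returns. Let $d\ge4$, let $\xi$ be a heteroclinic cycle that starts at $\gamma_0$, and put $W=W_{\gamma_0}$. We make three assumptions.
\begin{enumerate}
\item[(1)] $X$ is analytic, $\nu=1$, and $X$ preserves a smooth volume form on the interior of $\Gamma^d$.
\item[(2)] $X$ has a vector of first integrals $h=h^0-\sum_\sigma\mu_\sigma\log f_\sigma$, with $h^0:\Gamma^d\to\Rr^{d-3}$ analytic and $\mu_\sigma\in\Rr^{d-3}$. Its \emph{skeleton} $\eta(y)=\sum_\sigma\mu_\sigma y_\sigma$ maps $W$ onto $\Rr^{d-3}$.
\item[(3)] $\pi_\xi$ has a fixed point $p\in\Pi_\xi$, and it has eigenvalues $e^{\pm2\pi i\alpha}$ with $\alpha$ Diophantine.
\end{enumerate}

On $\Sigma^+_{\gamma_0}$ we have $h(u)=\eta(u)+\tilde h(e^{-u})$, with $\tilde h$ analytic at $0$. Since $h\circ P_\xi=h$, Theorem~\ref{thm:sharp} gives $\eta\circ\pi_\xi=\eta$ and $\eta(b_\xi)=0$. Consequently $W=W_0\oplus W_1$, where $W_0=W\cap\ker\eta$ is a plane and $W_1$ is the space of fixed points of $\pi_\xi$. We identify $W_0$ with the real plane of Section~\ref{sec:rotation} in such a way that $\pi_\xi$ acts on it as $R_\alpha$.

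\begin{defn}
The \emph{elliptic domain} of $p$ is the largest disc $p+D_{r_*}$ contained in $\Pi_\xi$.
\end{defn}

\begin{theorem}\label{thm:elliptic}
Assume (1)--(3) and let $r<r_*$. There are $c,C,\epsilon_0>0$ such that the following holds for every $0<\epsilon<\epsilon_0$. In the coordinates $y=\epsilon^2u$, the level set $\Sigma^+_{\gamma_0}\cap\{h=\eta(p)/\epsilon^2\}$ contains an analytic disc $\mathcal E_\epsilon$, which is the graph of a map $p+D_r\to W_1$ of size $O(\epsilon^2)$. Moreover:
\begin{enumerate}
\item[(a)] For all $y\in\mathcal E_\epsilon$ and $n\in\Zz$, the point $(F^\epsilon_\xi)^n(y)$ is defined. It lies within $e^{-c/\epsilon^2}$ of the closure of the orbit of $y$ under $\pi_\xi+\epsilon^2b_\xi$, and within $C\epsilon^2$ of the closure of its orbit under $\pi_\xi$.
\item[(b)] For the same $y$ and $n$,
\[
|(F^\epsilon_\xi)^n(y)-\pi_\xi^n(y)|\le C\epsilon^2+|n|\,e^{-c/\epsilon^2}.
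\]
\item[(c)] The analytic invariant circles on which $F^\epsilon_\xi$ is conjugate to a rotation cover a proportion of the area of $\mathcal E_\epsilon$ that tends to $1$ as $\epsilon\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $t=\epsilon^{-2}$. Choose $u_0\in W$ with $\pi_\xi u_0+b_\xi=u_0$ and $\eta(u_0)=-\tilde h(0)$. Write
\[
u=tp+u_0+z+w,\qquad z\in W_0,\quad w\in W_1 .
\]
The equation $h(u)=t\eta(p)$ becomes $\eta(w)=\tilde h(0)-\tilde h(e^{-u})$, and $\eta$ is invertible on $W_1$. By Lemma~\ref{lem:class}(c), the equation has a unique small solution $w(t,z)$, which is a remainder on the cone
\[
\mathcal K=\{(t,z):t>0,\ tp+z\in\Pi_\xi\}.
\]
Fix $r<r_3<r_2<r_1<r_*$. The real part of a point of $\Bb_{r_1}$, taken with respect to the real plane, lies in $D_{r_1}$. So the points $(t,t\zeta)$ with $t\in\mathcal S$ and $\zeta\in\Bb_{r_1}$ have margin at least $c\re t$ when $t_0$ is large. In particular they lie in any prescribed $T_C(\mathcal K)$. The graph of $w$ yields the disc $\mathcal E_\epsilon$.

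By Theorem~\ref{thm:dulac} and the uniqueness of $w$, the map $P_\xi$ sends this part of the graph into the graph, and acts on it by
\[
z\longmapsto R_\alpha z+E(t,z),
\]
where $E$ is a remainder on $\mathcal K$. For real $t$ this map preserves a smooth area form. Indeed, $P_\xi$ preserves the flux of the invariant volume through the section, and it preserves $h$, which is a submersion along the graph.

Apply Lemma~\ref{lem:class}(c) to the equation $z=(\id-R_\alpha)^{-1}E(t,z)$. It gives a fixed point $z(t)$, which is a remainder on $(0,\infty)$. By items (a) and (b) of that lemma, all derivatives of $E$ at $(t,z(t))$ are remainders. The derivative of the map at the fixed point has determinant $1$ for real $t$, and hence on $\mathcal S$. Its eigenvalues are simple. They are $e^{\pm2\pi i\rho(t)}$, where $\rho-\alpha$ is a remainder. The eigenvectors of the form $(1,*)$ and $(*,1)$ are the columns of a matrix $M(t)$, which differs from the identity by a remainder and is a real map for real $t$.

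In the variable $\zeta$ defined by $z=z(t)+tM(t)\zeta$, we obtain a family that satisfies the hypotheses of Proposition~\ref{prop:family} on $\Bb_{r_2}$. Apply that proposition with $r'=r_3$. We have
\[
y=p+\epsilon^2u_0+\zeta+O(e^{-ct}),
\]
also in the $C^1$ sense. The affine map $\pi_\xi+\epsilon^2b_\xi$ acts as $R_\alpha$ about the axis $\epsilon^2u_0+W_1$. Its orbits therefore stay within $C\epsilon^2$ of those of $\pi_\xi$ for all time. Items (a) and (c) follow.

By (a), the orbit of $y$ stays in a fixed compact subset of $\Pi_\xi$. There $F^\epsilon_\xi$ differs by $O(e^{-c/\epsilon^2})$ from the affine map, which is an isometry for a suitable norm. Summing these errors gives (b).
\end{proof}

\begin{corollary}\label{cor:baker}
If the entries of the skeleton character are algebraic numbers, then in assumption (3) it suffices that $\alpha$ be irrational.
\end{corollary}

\begin{proof}
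The eigenvalue $e^{2\pi i\alpha}$ is algebraic. For integers $k\ne0$ and $m$, the number $2\pi i(k\alpha-m)$ is a nonzero integer combination of logarithms of $e^{2\pi i\alpha}$ and of $-1$. By Baker's theorem~\cite[Theorem 3.1]{Ba}, such a combination with coefficients bounded by $B\ge2$ has modulus at least $B^{-C}$. So $\alpha$ is Diophantine.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that the estimates of Section~\ref{sec:sharp} cannot be improved. The second applies Theorem~\ref{thm:elliptic} to a replicator system.

\subsection{Example 1}
Take the cube $[0,3]^4$, with defining functions $x_i$ and $3-x_i$. Fix $\nu\ge1$ and $a\in\{0,1\}$, put $\phi(s)=s^\nu(3-s)^\nu$, and consider
\begin{align*}
\dot x_1&=\phi(x_1)(3-2x_2),&\dot x_3&=\phi(x_3)\,\dot x_1,\\
\dot x_2&=\phi(x_2)(2x_1-3),&\dot x_4&=\phi(x_4)\big(x_3+a\,x_1(3-x_1)\big).
\end{align*}
Every facet has order exactly $\nu$, and every edge either is flowing or consists of equilibria. So the field is regular in the sense of~\cite{ADP}. Let $\xi$ be the boundary of the square $x_3=x_4=0$, starting with the edge on the $x_2$-axis. The section has coordinates $(u_1,u_3,u_4)$. At each vertex of $\xi$ the characters are $3^{\nu+1},-3^{\nu+1},0,0$. Hence $\pi_\xi=\id$ and $\delta_\xi(u)=\min(u_1,u_3,u_4)$.

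The first two equations have the first integral $V(x_1)+V(x_2)$, where $V'(s)=(2s-3)/\phi(s)$. Their interior orbits are closed. The period $\tau$ satisfies $\tau\asymp u_1$ for large $u_1$, by~\eqref{eq:u} and Step 1 of Lemma~\ref{lem:local}. Put $\Theta(s)=\int_0^s(3-g)^{-\nu}$, so that $\Theta'\asymp1$. The function $\Theta(u_3)+x_1$ is constant along orbits. For large $u_3$ we deduce that $u_3(t)=u_3+O(1)$ and $\partial u_3(t)/\partial u_3\asymp1$. Thus $P_\xi(u)=(u_1,u_3,u_4')$, where
\[
\Theta(u_4)-\Theta(u_4')=Q:=\int_0^\tau\big(x_3+a\,x_1(3-x_1)\big)\,dt .
\]
If $Q>\Theta(u_4)$, then $x_4$ exceeds $1$ before the orbit returns, and $P_\xi(u)$ is not defined.

For $a=1$, since $|\dot u_1|\le C$, we have $Q\ge c\int_0^{u_1}g=c\,\omega(u_1)$. Therefore, at every $y\in\Pi_\xi$ and for small $\epsilon$,
\[
|F^\epsilon_\xi(y)-\pi_\xi(y)|\ge c\,\epsilon^2\,\omega(y_1/\epsilon^2).
\]
So the three rates in Corollary~\ref{cor:rates}(1) are attained, and the logarithmic term in Definition~\ref{def:model} is needed.

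For $a=0$ we have $Q\asymp u_1g(u_3)$ and $|\partial Q/\partial u_3|\asymp u_1|g'(u_3)|$. In particular $b_\xi=0$. Take $u_3=u_4=\delta\le u_1$, with $\delta$ large. At such points of the region~\eqref{eq:range}, the two sides of~\eqref{eq:main} are comparable for $j=0$ and $j=1$. Moreover $P_\xi(u)$ is undefined when $u_1g(\delta)\ge C\delta$. After rescaling, there are points with $|y|\le1$ at which $F^\epsilon_\xi$ is undefined and
\[
\delta_\xi(y)=(2-o(1))\,\epsilon^2\log(1/\epsilon)\quad(\nu=1),\qquad
\delta_\xi(y)=c\,\epsilon^{2/\nu}\quad(\nu\ge2).
\]
So the widths in Corollary~\ref{cor:rates}(2) are optimal, including the leading constant when $\nu=1$.

\begin{remark}\label{rem:rational}
The conclusion of Theorem~\ref{thm:elliptic} fails for $\alpha=0$. Take $\nu=1$, and replace the last two equations by $\dot x_3=\dot x_4=\phi(x_3)\phi(x_4)$. The field preserves the volume $\prod_idx_i/\phi(x_i)$ and the function $-\log(\phi(x_1)\phi(x_2))$, and $\pi_\xi=\id$. But along every interior orbit, $x_3$ and $x_4$ increase until one of them exceeds $1$.
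\end{remark}

\subsection{Example 2}
Consider the replicator equation $\dot x_i=x_i(Bx)_i$ on the simplex $\Delta^5$, where $B$ is the skew-symmetric circulant matrix with first row
\[
(0,\,1,\,-2,\,0,\,2,\,-1).
\]
This is the second example of~\cite[Section 9]{ADP}. In the coordinates $v_i=\log(x_i/x_6)$, the field is a constant vector plus a constant skew-symmetric matrix applied to $\nabla\log(1+\sum_{i\le5}e^{v_i})$. It is divergence free, so assumption (1) holds. The first integrals $h=(-\log x_1x_3x_5,\,-\log x_2x_4x_6)$ have skeleton
\[
\eta(y)=(y_1+y_3+y_5,\ y_2+y_4+y_6).
\]
The character at the vertex $j$ is the $j$-th row of $B$. Let $\xi$ be the cycle
\[
5\to1\to6\to2\to1\to3\to2\to4\to3\to5\to4\to6\to5\to1 .
\]
The space $W=\{y_1=y_5=0\}$ has coordinates $(y_2,y_3,y_4,y_6)$, and assumption (2) holds. The passages through the vertices $1$ and $6$ send $y$ successively to
\begin{gather*}
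(0,\ y_2+y_6,\ y_3-2y_6,\ y_4,\ 2y_6,\ 0),\\
\big(\tfrac{y_2+y_6}2,\ 0,\ y_3-2y_6,\ y_2+y_4+y_6,\ \tfrac{3y_6-y_2}2,\ 0\big).
\end{gather*}
Lowering all indices by one brings the second point back to $W$. By the cyclic symmetry, $\pi_\xi=T^6$, where
\[
T(y_2,y_3,y_4,y_6)=\big(y_3-2y_6,\ y_2+y_4+y_6,\ \tfrac{3y_6-y_2}2,\ \tfrac{y_2+y_6}2\big).
\]
A point $y$ lies in $\Pi_\xi$ as soon as $y,Ty,\dots,T^6y$ have positive coordinates. The points
\[
p(a,b)=\tfrac1{15}\,(7b-2a,\ 15a,\ 7b-2a,\ 4a+b)
\]
satisfy $\eta(p(a,b))=(a,b)$ and $Tp(a,b)=p(b,a)$. So $p(a,b)$ is a fixed point of $\pi_\xi$ in $\Pi_\xi$ whenever $a,b>0$ and $2/7<a/b<7/2$.

On $W_0$ the map $T$ is $(y_2,y_6)\mapsto(-2y_6,\frac12(y_2+y_6))$. Its eigenvalues $(1\pm i\sqrt{15})/4$ have modulus one. They are not roots of unity, because their sum $1/2$ is not an algebraic integer. Hence $\alpha$ is irrational, and Corollary~\ref{cor:baker} gives the following result.

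\begin{corollary}
Let $a,b>0$ with $2/7<a/b<7/2$. The conclusions of Theorem~\ref{thm:elliptic} hold for this replicator at $p(a,b)$. In particular, for every small $\epsilon$ the level $h=(a,b)/\epsilon^2$ contains an invariant solid torus that follows $\xi$, and the proportion of its cross section covered by invariant two-dimensional tori tends to one.
\end{corollary}

The levels on which a horseshoe is located in~\cite{ADP}, with computer assistance, correspond to $(a,b)=(0.772,\,0.684)$. They fall in this range.

\section{Conclusions and Further Work}\label{sec:further}

Theorem~\ref{thm:sharp} and Example 1 determine the accuracy and the range of the skeleton approximation along a fixed path. Theorem~\ref{thm:elliptic} extends the approximation to all times on Diophantine elliptic domains. It leaves three questions open.

First, the threshold $\epsilon_0$ depends on the first non-vanishing term of an asymptotic expansion. Our proof does not make it effective, or uniform in $p$. Second, we do not know whether the theorem holds for Liouville rotation numbers. By Remark~\ref{rem:rational} some restriction on $\alpha$ is necessary, and by Corollary~\ref{cor:baker} the question does not arise for algebraic characters. Third, we have treated only two-dimensional levels in the cross section. In higher dimensions KAM tori no longer separate a level, and the confinement argument does not apply.

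\end{document}
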